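\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ph}{ph}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}

\title{Stable Failure of the Morse Inequalities in Lorentzian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every closed orientable three-manifold carries a $C^2$-open set of Lorentzian metrics for which the spectral index is bounded uniformly over all geodesics and every closed geodesic is hyperbolic. Hence the semi-Riemannian Morse index theorem is not accompanied by Morse inequalities, even for generic metrics on $S^3$, whatever the endpoints are.
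\end{abstract}

\section{Introduction}
Let $(M,g)$ be a closed connected semi-Riemannian manifold and let $p,q\in M$ be non-conjugate, i.e.\ not conjugate along any geodesic. The geodesics from $p$ to $q$ are the critical points of the action
\[
\gamma\mapsto\int_0^1g(\gamma',\gamma')\,ds
\]
on the space of $H^1$-paths between these points. For a positive definite metric, Morse theory rests on two results (cf.\ \cite{Milnor}). The index theorem computes the Morse index of a geodesic from its conjugate points. The Morse inequalities state that the number $c_k$ of geodesics of index $k$ from $p$ to $q$ satisfies
\begin{align}\label{morse}
c_k\geq\rank H_k(\Omega M),
\end{align}
where $\Omega M$ is the based loop space. If $M$ is simply connected, for instance, the right hand side is nonzero for infinitely many $k$ \cite{Serre}, so the topology forces geodesics of arbitrarily large index.

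For indefinite metrics, the first result has been extended in full generality. Through the work of Helfer \cite{Helfer}, Piccione and Tausk \cite{PT}, Piccione, Portaluri and Tausk \cite{PPT}, and Musso, Pejsachowicz and Portaluri \cite{MPP}, every nondegenerate geodesic has an integer index $\mu(\gamma)$, which is at once a spectral flow, a winding number and a Maslov index. Waterstraat \cite{Wat} identified it with the Chern number of an index bundle. The global question is whether this index is still tied to the topology of $M$ by \eqref{morse}.

There are positive answers under additional hypotheses. Giannoni, Masiello, Piccione and Tausk \cite{GMPT} obtained Morse relations on stationary Lorentzian manifolds, and Abbondandolo and Majer \cite{AM} did so on globally hyperbolic ones satisfying a convexity condition. Uhlenbeck \cite{Uh} had earlier treated timelike geodesics. In the other direction, some Lorentzian tori are not geodesically connected (cf.\ \cite{CS}), and there are closed manifolds without closed geodesics, due to Allout, Belkacem and Zeghib \cite{ABZ} and to Allout and Chaib \cite{AC}. These examples are aspherical and are given by special metrics. They leave room for \eqref{morse} to hold on simply connected manifolds, at least for generic metrics, for suitable endpoints, or in large degrees.

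We show that none of this is true. On every closed orientable three-manifold we construct an open set of Lorentzian metrics whose geodesics, of all causal characters and with arbitrary endpoints, have index bounded by one constant. All closed geodesics of these metrics are hyperbolic. This should be compared with the Riemannian situation, where an Anosov geodesic flow forces the manifold to be aspherical \cite{Kl}, and where the metrics with an Anosov flow or an elliptic closed geodesic contain a $C^2$-open and dense set on every closed surface \cite{CM}.

The argument can be outlined as follows. Velocities of geodesics may blow up, so we work on the compact space of directions and rescale the Jacobi equation accordingly. If the rescaled equation is hyperbolic with trivial Maslov class over the chain recurrent set, then the index is bounded, and this condition is open. To achieve it, we split $M$ into solid tori and a piece carrying a hyperbolic attractor. On each piece we use a metric whose recurrent geodesics follow a given flow. The boundary tori are then spacelike on one side and timelike on the other, and the main difficulty is to connect them. A connection that is invariant under translations of the torus tends to trap oscillating geodesics, along which the index grows. We instead tilt the light cones along a foliation with hyperbolic holonomy, which expels all such geodesics.

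Several ingredients are borrowed. The attractor is a suspended DA attractor as in Franks and Williams \cite{FW}, and the metrics on the pieces are built from Lyapunov quadratic forms in the sense of Lewowicz \cite{Lew}. The passage from $S^3$ to other manifolds uses the universality of the figure-eight knot \cite{HLM}. Hyperbolic flows were earlier built into Lorentzian metrics, as generators of horizons, by Chru\'sciel and Isenberg \cite{CI}.

The second section recalls the index and states the theorem. The third section contains the proof. Its first two subsections deal with linear systems over flows and with the rescaled Jacobi equation, and the last one carries out the construction in five steps.

\section{The Index of Geodesics and the Main Theorem}
A geodesic $\gamma:[0,1]\to M$ is called nondegenerate if $1$ is not a conjugate instant. In a parallel frame, the Jacobi equations of the geodesics $s\mapsto\gamma(ts)$, with Dirichlet conditions, define a path of selfadjoint Fredholm operators $\mathcal A_t$, $t\in[0,1]$. The spectral index of $\gamma$ is the spectral flow of this path. The conjugate index is the winding number of a determinant which vanishes where the family $\mathcal A_t+i\varsigma$, $\varsigma\in\R$, is not invertible. These two integers agree \cite{MPP,Wat}, and we denote their common value by $\mu(\gamma)$.

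We use the following description of it \cite{PPT,MPP}. Up to a universal sign, $\mu(\gamma)$ is the Maslov index, relative to the vertical subspace $\mathcal V=\{J=0\}$, of the path of Lagrangian subspaces
\begin{align}\label{path}
s\mapsto\{(J(s),\nabla J(s)):\ J\text{ a Jacobi field along }\gamma,\ J(0)=0\},\qquad s\in[s_0,1].
\end{align}
Here $s_0>0$ is so small that $(0,s_0]$ contains no conjugate instant.

By a closed geodesic we mean a nonconstant periodic solution of the geodesic equation. It is hyperbolic if its linearized Poincar\'e map has no eigenvalue of modulus one. All metrics are smooth.

\begin{theorem}\label{main}
Let $M$ be a closed connected orientable three-manifold. There are a nonempty $C^2$-open set $\mathcal U$ of Lorentzian metrics on $M$ and a constant $C$ such that the following holds for every $g\in\mathcal U$.
\begin{enumerate}
\item[(i)] $|\mu(\gamma)|\leq C$ for every nondegenerate geodesic $\gamma$.
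\item[(ii)] Every closed geodesic is spacelike or timelike, and is hyperbolic.
\item[(iii)] There are two nonempty open subsets of $M$ that are not joined by any geodesic.
\end{enumerate}
\end{theorem}

\begin{cor}
Suppose that $M$ is not aspherical, e.g.\ $M=S^3$. For every $g\in\mathcal U$ and every non-conjugate pair $p,q$, the inequality \eqref{morse} fails for infinitely many $k$. This remains so if the grading by $\mu$ is shifted or reversed.
\end{cor}

\begin{proof}
By (i), $c_k=0$ for $|k|>C$. The universal cover $\tilde M$ is a simply connected, non-contractible three-manifold. By Poincar\'e duality its homology is torsion free, so its reduced rational homology is nonzero. By Serre's theorem \cite{Serre}, $H_k(\Omega\tilde M;\mathbb Q)\neq0$ for infinitely many $k$, and $\Omega\tilde M$ is a component of $\Omega M$.
\end{proof}

\begin{rem}
A flat factor does not contribute to $\mu$. Products with flat tori therefore give closed non-aspherical manifolds with bounded index in every dimension $n\geq3$ and every indefinite signature. We claim openness only in dimension three. Our construction makes essential use of incomplete null geodesics, and it says nothing about geodesically complete metrics.
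\end{rem}

\section{The Proof}

\subsection{Preliminaries I:\quad Tame Systems}
Write a Lagrangian subspace of $\R^3\oplus\R^3=\mathbb C^3$ as $L=U\R^3$ with $U$ unitary, and put
\[
S_L=UU^T,\qquad \ph(L)=\det S_L\in S^1.
\]
For a path of Lagrangians, $\wind(L)$ denotes the total increment of $\frac1{2\pi}\arg\ph(L)$. The multiplicity of the eigenvalue $1$ of $S_{L_0}S_{L_1}^{-1}$ is $\dim L_0\cap L_1$. Adding up the arguments in $(0,2\pi)$ of the other eigenvalues gives two standard facts (cf.\ \cite{RS} for the Maslov index).
\begin{itemize}
\item[(L1)] If $L_0,L_1$ are continuous families and $\dim L_0\cap L_1$ is locally constant, then $\ph(L_0)/\ph(L_1)$ has a continuous argument with values in $[0,6\pi]$. In particular, for paths, $|\wind(L_0)-\wind(L_1)|\leq3$.
\item[(L2)] The Maslov index of a path relative to $\mathcal V=0\oplus\R^3$ has absolute value at most $|\wind(L)|+3$.
\end{itemize}

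Let $X$ be a smooth vector field on a compact manifold $Z$, possibly with boundary. Invariant sets are understood to consist of complete orbits. An $\epsilon$-chain is a finite sequence of orbit segments of duration at least $1$ with jumps smaller than $\epsilon$. A nonempty compact invariant set $D$ is \emph{chain transitive} if any two of its points are joined by $\epsilon$-chains in $D$ for every $\epsilon>0$. We need the following standard properties (cf.\ \cite{Conley}).
\begin{itemize}
\item[(C1)] Chain transitive sets are connected. If $Z$ is closed, their union is the chain recurrent set.
\item[(C2)] If a closed set $\mathcal T$ is mapped into its interior by the flow at all positive times, then no chain transitive set meets $\partial\mathcal T$. Applied inside $D$, this has two consequences. A function whose derivative is positive at each of its zeros in $D$ has no zero in $D$. A continuous function on $D$ that is strictly increasing along orbits outside finitely many invariant level sets is constant, and its value is one of these levels.
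\item[(C3)] If $X_j\to X$ uniformly, Hausdorff limits of chain transitive sets of $X_j$ are chain transitive for $X$.
\end{itemize}

A \emph{system} on $Z$ is a pair $(X,A)$, where $A:Z\to\mathfrak{sp}(6,\R)$ is continuous. Let $\Phi_\tau$ be the fundamental matrix of the linear equation with coefficient $A$ along an orbit of $X$. We call $\tau\mapsto\Phi_\tau L$ a \emph{solution path} if $L$ is Lagrangian. By (L1), the windings of two solution paths along the same orbit segment differ by at most $3$.

A compact invariant set $K$ in the interior of $Z$ is \textbf{tame} if two conditions hold:
\begin{itemize}
\item $\Phi$ is uniformly hyperbolic over $K$;
\item the function $\ph(E^-):K\to S^1$, where $E^-$ is the stable bundle, has a continuous argument.
\end{itemize}
Here the stable and unstable bundles $E^-,E^+$ are automatically Lagrangian. By (L1) we could equally use $E^+$ in the second condition. The system is \textbf{tame} if all its chain transitive sets lie in one tame set.

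\begin{lemma}\label{crit}
Let $K$ be a compact invariant set in the interior of $Z$, and let $L$ be a continuous invariant Lagrangian bundle over $K$. If $L$ is transversal to $\mathcal V$ and $\Phi|_L$ is uniformly hyperbolic, then $K$ is tame.
\end{lemma}

\begin{proof}
The cocycle induced on $\R^6/L\cong L^*$ is dual to $\Phi|_L$, hence hyperbolic. A block triangular cocycle over a compact base with hyperbolic diagonal blocks is hyperbolic, so $\Phi$ is hyperbolic. The intersection $E^-\cap L$ is the stable bundle of $\Phi|_L$ and has locally constant rank. Now apply (L1) to the pairs $(E^-,L)$ and $(L,\mathcal V)$.
\end{proof}

\begin{lemma}\label{stab}
Let $(X,A)$ be tame. Then every system that is sufficiently close to it in the uniform norm is tame. If $Z$ is closed, there is also a constant that bounds $|\wind|$ for all solution paths, along all orbit segments, of all these systems.
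\end{lemma}

\begin{proof}
Let $K$ be a tame set containing the chain transitive sets. Extend $E^\pm$ to continuous transversal Lagrangian bundles near $K$, and extend the argument of $\ph(E^-)$ as well. Consider the cones
\[
\mathcal C^\pm=\{Y^++Y^-:\ Y^+\in E^+,\ Y^-\in E^-,\ |Y^\mp|\leq|Y^\pm|\}.
\]
There is $\tau_0>0$ such that, over $K$, the map $\Phi_{\pm\tau_0}$ sends $\mathcal C^\pm\setminus0$ into the interior of $\mathcal C^\pm$ and expands it by a factor greater than $2$. Moreover, $\Phi_\tau\mathcal C^+\cap E^-=0$ for $0\leq\tau\leq\tau_0$. These properties persist over a compact neighbourhood $W$ of $K$, for all nearby systems.

By the cone criterion \cite{KH}, the maximal invariant subset of $W$ for a nearby system is hyperbolic. Its unstable bundle lies in $\mathcal C^+$ and is thus transversal to $E^-$, so the set is tame by (L1). By (C3) it contains all chain transitive sets of the nearby system. This proves the first assertion.

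Along an orbit segment in $W$, the solution path starting at $E^+$ stays transversal to $E^-$. Since $\ph(E^-)$ has a bounded argument on $W$, (L1) bounds the windings of all solution paths along such segments by a uniform constant.

Now let $Z$ be closed. We claim that there is $m$ such that every orbit of every sufficiently close system meets $Z\setminus W$ during at most $m$ of the time intervals $[i,i+1]$, $i\in\mathbb Z$. Otherwise there are $X_j\to X$ and orbits of $X_j$ for which this happens in at least $j$ intervals. By compactness, we find on these orbits pairs of points of $Z\setminus W$, at least one time unit apart, that converge along a subsequence to a single point $z\notin\operatorname{int}W$. Cutting the arcs between them into pieces of duration between $1$ and $2$ gives closed $\epsilon$-chains of $X$ through $z$, for every $\epsilon$. Hence $z\in K$ by (C1), a contradiction.

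Every orbit segment therefore consists of at most $m+1$ segments in $W$ and at most $m$ segments of duration at most $1$. The winding is uniformly bounded on each of them.
\end{proof}

\subsection{Preliminaries II:\quad The Rescaled Jacobi Equation}
Let $g$ be a semi-Riemannian metric on a compact parallelizable three-manifold. Fix an auxiliary Riemannian metric, with norm $|\cdot|$ and unit cosphere bundle $Z$. For a nonconstant geodesic $\gamma$ with affine parameter $s$ we put
\[
P=g(\gamma',\cdot),\qquad H=g(\gamma',\gamma'),\qquad d\tau=|P|\,ds.
\]
The curves $\tau\mapsto P/|P|$ are the orbits of a smooth vector field $X$ on $Z$.

The Jacobi equation is never hyperbolic along a closed geodesic, because of the solutions $\gamma'$ and $s\gamma'$. We therefore replace it by
\begin{align}\label{mod}
\nabla^2J+R(J,\gamma')\gamma'=|P|^{-2}H\,g(J,\gamma')\,\gamma'.
\end{align}
If $H=0$, this is the Jacobi equation. If $H\neq0$, it splits into the Jacobi equation on $\gamma'^\perp$ and the equation $\phi''=|P|^{-2}H^2\phi$ for $J=\phi\gamma'$. The latter has no conjugate instants. In both cases, the Maslov index of \eqref{path} does not change if Jacobi fields are replaced by solutions of \eqref{mod}.

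Choose a frame $E_1,E_2,E_3$ that is orthonormal for the auxiliary metric, and express
\begin{align}\label{norm}
(a,b)=\big(|P|^{1/2}J,\ |P|^{-1/2}g(\nabla J,\cdot)\big)
\end{align}
in this frame and its dual. In the time $\tau$, equation \eqref{mod} becomes a linear Hamiltonian equation for $(a,b)$. By homogeneity, its coefficient $A$ depends only on the point of $Z$. We call $(X,A)$ the \emph{system of} $g$. It depends continuously on $g$ in the $C^2$-topology.

The substitution \eqref{norm} is symplectic and preserves $\mathcal V$. Hence (L2) gives
\begin{align}\label{bound}
|\mu(\gamma)|\leq|\wind(\Phi_\tau\mathcal V)|+3,
\end{align}
where the path is taken along the orbit segment corresponding to $\gamma$.

Tameness does not depend on the orthonormal frame, since $\ph$ is $O(3)$-invariant. It is preserved when $g$ is multiplied by a nonzero constant, which changes $\tau$ and $(a,b)$ by constant factors and possibly the sign of $b$. Finally, the reversal $P\mapsto-P$ reverses the flow and takes tame sets to tame sets.

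We shall compute with \emph{degenerating frames}. Put
\[
g_{ij}=g(E_i,E_j),\qquad [E_i,E_j]=\sum_kc_{ij}^kE_k,\qquad P_j=P(E_j).
\]
The geodesic equation reads
\begin{align}\label{geo}
\gamma'=\sum_iv^iE_i,\qquad v^i=\sum_jg^{ij}P_j,\qquad
P_j'=\sum_{i,k}v^ic_{ij}^kP_k-\frac12\sum_{k,l}E_j(g^{kl})P_kP_l.
\end{align}
By Koszul's formula, $A$ is likewise a universal expression in $P/|P|$, the functions $g_{ij}$, $g^{ij}$, $c_{ij}^k$ and their derivatives along the frame.

Suppose that the $g_{ij}$ are fixed, while the frame and the $c_{ij}^k$ depend on a parameter $\varepsilon>0$ and converge in $C^\infty$ as $\varepsilon\to0$. The limit vector fields $E_i^0$ are allowed to vanish. Identifying $Z$ with the product of the manifold and $S^2$, we obtain systems that converge uniformly to a \emph{limit system}, given by the same expressions. If the limit system is tame, then so are the systems for small $\varepsilon$, by Lemma \ref{stab}.

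The limit system can be computed on a \emph{model}. By this we mean a semi-Riemannian three-manifold with a frame $\tilde E_i$, together with a map $\pi$ into our manifold such that $d\pi(\tilde E_i)=E_i^0$ and such that the metric coefficients and structure functions of $\tilde E_i$ are the pullbacks of the limiting ones. Then $\pi$ carries the system of the model to the limit system.

\subsection{Proof of Theorem \ref{main}}
We construct a Lorentzian metric on $M$ whose system is tame. Near a nondegenerate cooriented hypersurface, a metric has the Gaussian form $\epsilon\,dr^2+G_r$ with $\epsilon=\pm1$. We call the hypersurface \emph{expanding} in the direction of increasing $r$ if $\partial_rG_r$ is positive definite. Equivalently, $\epsilon r''>0$ at every point where a nonconstant geodesic is tangent to it.

\subsubsection*{Step 1: Attracting Blocks}
An \emph{attracting block} $(N,V,G)$ consists of the following data.
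\begin{itemize}
\item A compact three-manifold $N$ and a nowhere vanishing vector field $V$ pointing inwards along $\partial N$, with flow $\varphi_t$, such that $F=TN/\R V$ is trivial.
\item A nondegenerate symmetric form $G$ on $F$ such that $\Lie_VG$ is positive definite.
\end{itemize}
We require that over $\Lambda=\bigcap_{t\geq0}\varphi_t(N)$ there is a continuous invariant splitting $F=F^u\oplus F^s$, where $F^u$ is uniformly expanded and $F^s\neq0$ is uniformly and conformally contracted. We allow $F^u=0$.

Regard $G$ as a tensor on $N$ with kernel $\R V$. Choose a one-form $\alpha$ with $\alpha(V)=1$ that equals $dt$ near $\partial N$, where $t$ is the flow time from $\partial N$. Put
\[
g_\delta=\delta^2\alpha^2+G.
\]
The metric induced on $\partial N$ does not depend on $\delta$, and $\partial N$ is expanding in the direction of $V$.

\begin{lemma}\label{block}
For small $\delta>0$, the system of $g_\delta$ is tame for a suitable auxiliary metric.
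\end{lemma}

\begin{proof}
Let $e_2,e_3$ be a frame of $\ker\alpha\cong F$. For the metric $\delta^{-2}g_\delta$ we use the frame $V,\delta e_2,\delta e_3$, in which the metric coefficients do not depend on $\delta$. As $\delta\to0$, the only structure functions that survive are those expressing $[V,e_j]$ modulo $V$.

Hence a model along the orbit of $o\in N$ is given by the metric $dt^2+\varphi_t^*G$ on the product of an interval with the vector space $F_o$. Its frame is $\partial_t,\varphi_t^*e_2,\varphi_t^*e_3$, and $\pi(t,Y)=\varphi_t(o)$.

Write $P=(\lambda,\xi)\in\R\oplus F^*$, and let $Q$ be the form dual to $G$. In the limit system the base point moves with velocity $\lambda V$, the covector $\xi$ is transported by the flow of $V$, and
\[
H=\lambda^2+Q(\xi),\qquad\lambda'=-\tfrac12(\Lie_VQ)(\xi).
\]
Here $\Lie_VQ$ is negative definite.

Let $D$ be chain transitive. At a zero of $\lambda$ we have $\xi\neq0$ and so $\lambda'>0$. By (C2) and reversal we may assume that $\lambda>0$ on $D$. The orbits in $D$ then cover complete orbits of $V$, so $D$ lies over $\Lambda$.

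Let $\xi_t$ be the transport of $\xi$ over the time $t$. The derivative of $Q(\xi_t)$ is at most a negative constant times $|\xi_t|^2$. If $\xi$ does not annihilate $F^u$, then $|\xi_t|\to\infty$ and therefore $Q(\xi_t)\to+\infty$ as $t\to-\infty$. This contradicts $Q(\xi_t)\leq H$.

So $\xi$ annihilates $F^u$. For such covectors $\xi_t\to0$ as $t\to-\infty$. It follows that $Q(\xi)<0$ unless $\xi=0$, and that $H\geq0$ on $D$. The function
\[
-\frac{Q(\xi)}{\lambda^2}=\frac{|Q(\xi)|}{H+|Q(\xi)|}
\]
is strictly increasing along orbits in $D$ unless it equals $0$ or $1$. By (C2), $D$ lies in one of the two disjoint compact invariant sets
\[
K_0=\{o\in\Lambda,\ \lambda>0,\ \xi=0\},\qquad
K_1=\{o\in\Lambda,\ \lambda>0,\ \xi|_{F^u}=0,\ H=0\}.
\]
It remains to show that both are tame. On these sets $t$ and $\tau$ are comparable.

The constant vectors $Y\in F_o$ are commuting Killing fields of the model. They are thus Jacobi fields, and their symplectic products with each other and with the solutions $\phi\gamma'$ used below vanish.

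Over $K_0$ they are orthogonal to $\gamma'$, and we may take $|P|=H=1$. Together with the solution $e^s\gamma'$ of \eqref{mod} they span an invariant Lagrangian bundle $L$ transversal to $\mathcal V$. The parts of $L$ given by $F^u$ and by $e^s\gamma'$ are expanded, and the part given by $F^s$ is contracted.

Over $K_1$, let $L$ be spanned by the Killing fields and the Jacobi field $\gamma'$. It is transversal to $\mathcal V$ because $\lambda\neq0$, so the norm on $L$ is comparable to $|a|=|P|^{1/2}|J|$. Let $d_t$ be the factor by which $\varphi_t$ contracts $F^s$. Then $|P|$ is comparable to $|\xi_t|$, which grows like $d_t^{-1}$. Consequently $|a|$ behaves, up to bounded factors, like
\[
d_t^{-1/2}|d\varphi_tY|\ \text{ for }Y\in F^u,\qquad
d_t^{1/2}\ \text{ for }Y\in F^s,\qquad
d_t^{-3/2}\ \text{ for }\gamma'.
\]
In both cases $\Phi|_L$ is uniformly hyperbolic, and Lemma \ref{crit} applies.
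\end{proof}

\subsubsection*{Step 2: The Neck}
Let $\Sigma$ be a finite cover of a torus with coordinates $\varrho\in\R/\ell\mathbb Z$ and $\theta\in\R/2\pi\mathbb Z$, where $\ell>0$. The vector fields
\[
S=\cos\theta\,\partial_\varrho-\sin\theta\,\partial_\theta,\qquad
U=\sin\theta\,\partial_\varrho+\cos\theta\,\partial_\theta
\]
form a frame with $[S,U]=\cos\theta\,U-\sin\theta\,S$. Fix
\[
T=\tfrac{3\pi}4,\qquad\kappa=\tfrac15,\qquad f(t)=-\sin t.
\]
On the \emph{neck} $[-T,T]\times\Sigma$ we consider the frame
\[
E_1=\partial_t,\qquad E_2=\kappa S,\qquad E_3=\varepsilon e^{-t}U
\]
and the Lorentzian metric with $g_{12}=g_{21}=g_{33}=1$, $g_{22}=f(t)$ and all other coefficients zero. The induced metric is positive definite at $t=-T$. At $t=T$ it is Lorentzian, and $S$ is timelike there.

\begin{lemma}\label{neck}
For small $\varepsilon>0$ the system of the neck is tame, and both boundary tori are expanding in the direction of increasing $t$.
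\end{lemma}

\begin{proof}
Put $k=\kappa\cos\theta$. The brackets are
\[
[E_1,E_2]=0,\qquad[E_1,E_3]=-E_3,\qquad[E_2,E_3]=kE_3-\varepsilon e^{-t}\sin\theta\,E_2.
\]
Write $P=(\lambda,\sigma,\eta)$ and $x=\sigma-f\lambda$, so that $H=2\lambda x+f\lambda^2+\eta^2$. We use primes for $d/ds$, except on the functions $f$ and $m$ of $t$. In the limit $\varepsilon\to0$, equation \eqref{geo} becomes
\begin{equation}\label{lim}
\begin{gathered}
t'=x,\qquad\varrho'=k\lambda,\qquad\theta'=-\kappa\lambda\sin\theta,\\
\lambda'=\eta^2+\tfrac12f'\lambda^2,\qquad\sigma'=-k\eta^2,\qquad\eta'=(k\lambda-x)\eta.
\end{gathered}
\end{equation}
It follows that
\begin{align}\label{acc}
t''=\tfrac12H\cos t+m(t)\eta^2,\qquad m(t)=\sin t-\tfrac12\cos t-k.
\end{align}

\emph{The boundary.} Where $x=0$, \eqref{acc} reads
\[
t''=-\tfrac12ff'\lambda^2-(f+k)\eta^2.
\]
We have $f'(\pm T)=1/\sqrt2$, $f(\pm T)=\mp1/\sqrt2$ and $|k|\leq\frac15$. So this form in $(\lambda,\eta)$ is negative definite at $t=-T$, where the normal is timelike, and positive definite at $t=T$, where the normal is spacelike. This persists for small $\varepsilon$ and proves the second assertion.

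\emph{The chain transitive sets.} Let $D$ be chain transitive for \eqref{lim}. If $\lambda=\eta=0$ at some point, then this holds along its orbit, $t'=\sigma$ is a nonzero constant, and the orbit leaves the neck. Hence $\lambda'>0$ at all zeros of $\lambda$ in $D$. By (C2) and reversal we may assume that $\lambda>0$ on $D$.

Since $(\cos\theta)'=\kappa\lambda\sin^2\theta$, (C2) shows that $D$ lies over one of the finitely many circles in $\Sigma$ on which $\sin\theta=0$. Thus $k=\pm\kappa$ is constant on $D$.

Introduce the time $y$ by $dy=\lambda\,ds$, and put $\hat x=x/\lambda$, $\hat\eta=\eta/\lambda$ and $\hat H=H/\lambda^2$. Over such a circle, $(t,\hat H,\hat\eta)$ satisfies the autonomous equations
\[
\frac{dt}{dy}=\hat x=\frac{\hat H-f-\hat\eta^2}2,\qquad
\frac{d\hat H}{dy}=-(2\hat\eta^2+f')\hat H,\qquad
\frac{d\hat\eta}{dy}=\big(k-\hat x-\hat\eta^2-\tfrac12f'\big)\hat\eta.
\]
The origin is a source, with eigenvalues $\frac12$, $1$ and $k+\frac12$. If $D$ meets the corresponding orbit, then by (C2) it equals that orbit. This gives the case
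\begin{itemize}
\item[(a)] $t=0$ and $x=\eta=H=0$ on $D$.
\end{itemize}
Otherwise $(H,\eta)$ does not vanish on $D$. Indeed, where it vanishes we have $dt/dy=\frac12\sin t$, and the only complete solution of this equation in $[-T,T]$ is $t=0$.

Now $H$ is conserved, while $(e^t\eta)'=k\lambda\,e^t\eta$ with $k\neq0$. So the function
\[
\frac{H^2}{H^2+e^{4t}\eta^4},
\]
which is well defined on $D$, is strictly monotone along orbits unless it equals $0$ or $1$. By (C2), either $\eta=0$ and $H\neq0$ on $D$, or $H=0$ and $\eta\neq0$ on $D$.

Suppose that $\eta=0$. The sign of $H$ is constant on $D$. At a point where $t$ attains its maximum or minimum on $D$ we have $x=0$, hence $H=-\lambda^2\sin t$. If $H>0$, both extreme values therefore lie in $[-T,0)$. By \eqref{acc} the maximum is at most $-\pi/2$ and the minimum is at least $-\pi/2$. The case $H<0$ is symmetric, and we obtain
\begin{itemize}
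\item[(b)] $t=\pm\pi/2$, $x=\eta=0$ and $H=f\lambda^2$ on $D$.
\end{itemize}
Suppose that $H=0$. The function $m$ has a single zero $t_k$ in $[-T,T]$. It satisfies $t_k>0$ and $m'(t_k)>0$. Applying $t''=m(t)\eta^2$ at the extreme values of $t$ gives
\begin{itemize}
\item[(c)] $t=t_k$, $x=H=0$ and $\eta^2=-f(t_k)\lambda^2$ on $D$.
\end{itemize}
So there are finitely many chain transitive sets. Each is a closed orbit in the interior along which only $\varrho$ varies.

\emph{Tameness.} The matrix $A$ does not depend on $\varrho$, so it is constant along each of these orbits. It suffices to show that it has no eigenvalue on the imaginary axis, because the stable bundle is then constant. We measure exponents in the time $y$, which on these orbits is a constant multiple of $\tau$. A model is
\[
2\,dt\,dy+f(t)\,dy^2+e^{2(t-ky)}du^2
\]
with the frame $\partial_t$, $\partial_y$, $e^{ky-t}\partial_u$ and the map $\pi(t,y,u)=(t,ky,\theta)$. The Killing field $\partial_u$ is a Jacobi field. Along our orbits it is a constant multiple of $e^{-ky}\tilde E_3$.

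In case (b) we may take $\lambda=1$. The geodesic lies in a totally geodesic surface $u=\mathrm{const}$. Linearizing \eqref{acc} within this surface gives $\delta t''=\frac12\delta t$, hence the exponents $\pm1/\sqrt2$. The Killing field gives the exponent $-k$, and with it $k$. The tangential part of \eqref{mod} gives $\pm|H|/|P|$. None of these is zero.

In cases (a) and (c) we have $|P|=\mathrm{const}\cdot e^{cy}$. By \eqref{lim}, $c=-\frac12$ in case (a) and $c=k$ in case (c). The Jacobi fields $\gamma'$ and $s\gamma'$ span an invariant isotropic plane $I$. By \eqref{norm} its exponents are $3c/2$ and $c/2$. If $I^\angle$ is the symplectic complement of $I$, the exponents on $\R^6/I^\angle$ are the negatives of these.

The remaining plane $I^\angle/I$ consists of the Jacobi fields orthogonal to $\gamma'$, taken modulo $\gamma'$. If the component of such a field in the line $\gamma'^\perp/\R\gamma'$ is $e^{ry}$, then the exponents on $I^\angle/I$ are $\pm(r+c/2)$.

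In case (a) the Killing field gives $r=-k$, and
\[
r+\frac c2=-k-\frac14\neq0.
\]
In case (c), the form $dt$ vanishes on $\gamma'$ and is not proportional to $P$, as $\eta\neq0$. So $\delta t=dt(J)$ is a coordinate on $\gamma'^\perp/\R\gamma'$. For variations through null geodesics, \eqref{acc} gives $\delta t''=m'(t_k)\eta^2\delta t$. Since $\lambda'=k\lambda^2$, the function $\delta t=e^{ry}$ solves this equation if $r^2+kr=m'(t_k)\hat\eta^2$. Hence
\[
r+\frac c2=\pm\sqrt{\frac{k^2}4+m'(t_k)\hat\eta^2}\neq0.
\]
Thus the limit system is tame, and the lemma follows.
\end{proof}

\subsubsection*{Step 3: Decomposition of $M$}
We first recall the DA construction (cf.\ \cite{FW,KH}) in the form that we need. Let $h_0$ be the automorphism of the two-torus with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $\mathcal O$ be the union of its fixed point and one further periodic orbit. In linear coordinates centred at the points of $\mathcal O$ we have $h_0(u,v)=(\nu u,\nu^{-1}v)$ with $\nu>1$. Near each point of $\mathcal O$ we replace $h_0$ by
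\[
h(u,v)=(\nu u,\psi(u,v)),\qquad\psi(u,v)=\nu^{-1}v+(\nu-\nu^{-1})\chi_1(u)\chi_2(v).
\]
The functions $\chi_1,\chi_2$ have small supports and are chosen as follows.
\begin{itemize}
\item $\chi_1$ is even, equal to $1$ near $0$, and nonincreasing in $|u|$.
\item $\chi_2$ is odd and equal to $v$ near $0$. Its derivative is greater than $-\nu^{-2}$ everywhere, nonincreasing on an interval $[0,v_0]$, and nonpositive beyond $v_0$.
\end{itemize}
Then $\partial_v\psi>0$, so $h$ is a diffeomorphism. It is isotopic to $h_0$ relative to $\mathcal O$, it satisfies $h^*du=\nu\,du$, and it is multiplication by $\nu$ in the coordinates near $\mathcal O$.

Let $\mathcal R$ be the compact set where $\partial_v\psi\geq1$. If $(u,v)\in\mathcal R$, then so is every $(u_1,v_1)$ with $|u_1|\leq|u|$ and $|v_1|\leq|v|$. Therefore $h^{-1}$ maps $\mathcal R$ into itself without increasing $|v|$. In coordinates, a backward orbit in $\mathcal R$ converges to a point $(0,v_*)\in\mathcal R$ with $\psi(0,v_*)=v_*$. This forces $v_*=0$, since $\partial_v\psi(0,\cdot)$ is at least $1$ between $0$ and $v_*$ and equals $\nu$ near $0$. So $\mathcal R$ lies in the basin of the repelling set $\mathcal O$.

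Consider the suspension of $h$ with return time $\log\nu$, suspension coordinate $r$ and vector field $V=\partial_r$. The one-form $\beta=e^rdu$ is well defined on it, and $\Lie_V\beta=\beta$. Near the two closed orbits given by $\mathcal O$, write
\[
(u,v)=e^\varrho(\sin\theta,\cos\theta).
\]
The function $r+\varrho$ is well defined there. Remove the two solid tori on which it is smaller than a very negative constant, and call the rest $N_0$.

The field $V$ points into $N_0$. The boundary tori have coordinates $(\varrho,\theta)$ as in Step 2, and on them $\beta$ is a constant multiple of $\sin\theta\,d\varrho+\cos\theta\,d\theta$. Thus the kernel of $\beta$ on $\partial N_0$ is spanned by $S$.

The bundle $F=TN_0/\R V$ is trivial and contains the oriented invariant line bundle $F^s=\ker\beta$. After a uniformly bounded time, forward orbits in $N_0$ stay away from a neighbourhood of $\mathcal R$. Hence $F^s$ is uniformly contracted over all of $N_0$. The quotient $F/F^s$ is expanded, so over $\Lambda$ there is an expanded invariant complement $F^u$.

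For large $t_1$, the norm on $F^s$ with square $\int_0^{t_1}|d\varphi_tY|^2dt$ has negative derivative along the flow. So there is a section $\omega$ of $F^*$, nowhere zero on $F^s$, such that $\Lie_V(\omega^2)<0$ on $F^s$. For each $c_1>0$ and all sufficiently large $B$, the Lorentzian form
\begin{align}\label{G}
G=B\beta^2-c_1\omega^2
\end{align}
then satisfies $\Lie_VG=2B\beta^2-c_1\Lie_V(\omega^2)>0$. Therefore $(N_0,V,G)$ is an attracting block.

The mapping torus of $h_0$, with the orbit of the fixed point removed, is the complement of the figure-eight knot. So $N_0$ is the exterior of a two-component link in $S^3$, one component of which is this knot. By the theorem of Hilden, Lozano and Montesinos \cite{HLM}, every closed connected orientable three-manifold is a branched cover of $S^3$ with the figure-eight knot as branch set.

Let $N\subset M$ be the preimage of $N_0$ under such a cover. It is a finite unbranched cover of $N_0$, so it is an attracting block with the lifted data. The closure of $M\setminus N$ is a disjoint union of at least two solid tori.

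Each solid torus is an attracting block too. On $D^2\times S^1$, with coordinates $(w,r)$, take
\[
V=\partial_r-w\cdot\partial_w,\qquad G=-|dw+w\,dr|^2.
\]
Then $\Lie_VG=-2G>0$, the set $\Lambda$ is the core circle, and $F^s=F$ is contracted conformally.

\subsubsection*{Step 4: Gluing}
For each component $\Sigma$ of $\partial N$, we insert between the adjacent solid torus and $N$ an inner collar, a neck $[-T,T]\times\Sigma$ and an outer collar, in this order. The result is diffeomorphic to $M$. We choose the metrics as follows.
\begin{itemize}
\item On the necks we take the metrics of Lemma \ref{neck}, with $\varepsilon$ small and from now on fixed. Let $G_-$ and $G_+$ be the metrics induced at $t=-T$ and $t=T$.
\item On $N$ we choose the form \eqref{G} such that $G|_{\partial N}>G_+$. This is possible because $G_+(S,S)<0$ and $\beta(S)=0$: for small $c_1$ the inequality holds on $\R S$, and then it holds everywhere for large $B$. With this $G$ we take $g_\delta$ as in Lemma \ref{block}.
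\item On each solid torus we take the Lorentzian metric $-c_2g_\delta$, with $g_\delta$ as in Lemma \ref{block}. Its boundary is spacelike and expanding in the outward direction. We choose $c_2>0$ so small that the induced metric is less than $G_-$.
\end{itemize}
At the two ends of each collar $[0,1]\times\Sigma$ we are now given Gaussian forms $\epsilon\,dr^2+G_r$ with $\partial_rG_r>0$. Here $r$ increases in the direction of $N$. The end values satisfy $G_0<G_1$ and have the same signature. On inner collars they are positive definite and $\epsilon=-1$. On outer collars they are Lorentzian and $\epsilon=1$.

Extend $\partial_rG_r$ to a smooth family of positive definite forms on $[0,1]$ whose integral is $G_1-G_0$. The resulting forms $G_r$ lie between $G_0$ and $G_1$, so they are nondegenerate with the same signature. Thus $\epsilon\,dr^2+G_r$ fills in the collar, and we obtain a smooth Lorentzian metric $g_0$ on $M$.

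Choose an auxiliary Riemannian metric on $M$ that agrees on the blocks and necks with those used in Lemmas \ref{block} and \ref{neck}. Since $M$ is parallelizable, the system of $g_0$ is defined on the closed manifold $Z$.

\begin{lemma}\label{glob}
The system of $g_0$ is tame.
\end{lemma}

\begin{proof}
Consider one of the blocks together with its adjacent collars. On the collars, extend $V$ as a constant multiple of the unit normal pointing towards the block. Extend $\alpha$ as the multiple of $dr$ with $\alpha(V)=1$.

On this region, $\alpha$ is a positive constant times $\pm g_0(V,\cdot)$, where the sign is $+$ for $N$ and $-$ for a solid torus. Moreover, $\pm\Lie_Vg_0$ is positive definite on $\ker\alpha$. Consequently
\begin{align}\label{trap}
(\nabla_Y\alpha)(Y)>0\qquad\text{for all }Y\in\ker\alpha\setminus\{0\}.
\end{align}
So along a geodesic, $\alpha(\gamma')$ has positive derivative at each of its zeros.

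Fix $r_0\in[0,1]$, and let $N'$ be the union of the block and the parts of its collars up to the level $r_0$. Let $\mathcal T\subset Z$ be the set of directions over $N'$ with $\alpha(\gamma')\geq0$. An orbit starting in $\mathcal T$ immediately acquires $\alpha(\gamma')>0$ and keeps it. In the collars it therefore moves towards the block. Hence $\mathcal T$ is mapped into its interior at all positive times.

By (C2), no chain transitive set contains a direction over the level $r_0$ with $\alpha(\gamma')\geq0$. By reversal, the same is true for $\alpha(\gamma')\leq0$. As $r_0$ was arbitrary, the chain transitive sets avoid all collars. Being connected, each of them lies over a single block or neck. The assertion now follows from Lemmas \ref{block} and \ref{neck}.
\end{proof}

\subsubsection*{Step 5: Proof of the Theorem}
Let $\mathcal U$ be a $C^2$-open neighbourhood of $g_0$ that is so small that Lemma \ref{stab} applies to the systems of all its members and that \eqref{trap} holds for their Levi-Civita connections. Let $g\in\mathcal U$.

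By Lemma \ref{stab}, the windings of all solution paths are bounded by a constant that does not depend on $g$. Together with \eqref{bound}, this proves (i).

A closed geodesic $\gamma$ gives a closed orbit in $Z$. This orbit is chain transitive and hence tame. Since $|P|$ is periodic along $\gamma$, the monodromy of \eqref{mod} has no eigenvalue of modulus one. If $\gamma$ were null, then $\gamma'$ would be a periodic solution of \eqref{mod}, which is impossible. So $H\neq0$. On $\gamma'^\perp$ the monodromy of \eqref{mod} is the linearized Poincar\'e map, which proves (ii).

Finally, let $N'$ be the union of $N$ and the outer collars. A geodesic between the interiors of two different solid tori has to enter $N'$ and leave it again. When it first reaches $N'$ it has $\alpha(\gamma')\geq0$. By \eqref{trap} and the argument in Lemma \ref{glob}, it then remains in $N'$ forever. So no such geodesic exists. This proves (iii) and completes the proof of Theorem \ref{main}.

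\end{document}
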